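\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\As{{\cal A}}
\def\Ds{{\cal D}}
\def\Fs{{\cal F}}
\def\Hs{{\cal H}}
\def\Ms{{\cal M}}
\def\Us{{\cal U}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\hPsi{\widehat{\Psi}}

\begin{document}

\title{Energy Flux and Entanglement in Interacting Conformal Field Theories:
Saturation of the Quantum Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a unitary conformal field theory in $d\geq3$ dimensions
whose averaged null energy generates the deformations of the cuts of a null
plane. Suppose that the product of two stress tensors contains no fields of
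twist at most $d-2$ with arbitrarily high spin. It is shown that (a) the
energy flux through the null plane is almost surely a measure without atoms,
so the energy--energy correlator has no contact term, and (b) the local
quantum null energy condition is saturated in every state with finite null
momentum and finite relative entropies. This proves, for conformal theories,
the conjecture of Leichenauer, Levine and Shahbazi-Moghaddam that ``energy is
entanglement''. The proof combines the local operator product expansion with
modular theory. It uses neither replicas nor analyticity in spin.
\end{abstract}

\section{Introduction and basic assumptions}

The quantum null energy condition (QNEC) states that
$2\pi\la T_{uu}\ra\geq S''_{\rm ent}$, where $S''_{\rm ent}$ is the local part
of the second variation of the entanglement entropy under null deformations of
the entangling surface. It was proposed in \cite{BFLW} and has been
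established in increasing generality \cite{BFKLW,BFKW,CF,HL,Fa}. For free
fields the inequality is in general strict. Leichenauer, Levine and
Shahbazi-Moghaddam \cite{LLS} found that it is an equality in holographic
theories, and they conjectured that the same is true in all interacting
theories in more than two dimensions.

For conformal theories with a twist gap, Balakrishnan, Chandrasekaran,
Faulkner, Levine and Shahbazi-Moghaddam \cite{BCFLS} supported the conjecture
by a replica argument. That argument depends on a further conjecture about
nonlocal operators on the replica defect, which they tested in the vacuum and
in states close to it. To our knowledge no proof has been given since (cf.\
\cite{Fl}). We give one here.

We use coordinates $x=(u,v,y)$ with $u=x^0+x^1$, $v=x^0-x^1$ and
$y\in\RR^n$, where $n=d-2\geq1$. Thus $x^2=uv-y^2$. The translations in $u$ and
$v$ are implemented by $e^{iuP}$ and $e^{ivH}$, with $P,H\geq0$. We write
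$t\doteq T_{uu}$ and $\la a\ra\doteq(1+|a|^2)^{1/2}$, and for a function $F$
on $\RR^n$ we put $F_{\theta,y}(y')\doteq F((y'-y)/\theta)$. A {\em cut} is a
bounded Lipschitz function $f:\RR^n\to\RR$. The part $u>f(y)$ of the null
plane $v=0$ has the past domain of dependence
\begin{equation}
W_f\doteq\{(u,v,y)\mid v<0,\ u+|y'-y|^2/|v|>f(y')\ \mbox{for all }y'\}\,.
\end{equation}

We make four standing assumptions. The first two are the usual description of
a unitary conformal field theory \cite{LM,Ma,PRER}. It suffices to consider
its bosonic fields.

\begin{enumerate}
\item[(i)] The theory satisfies the Wightman axioms on a Hilbert space $\Hs$
with unique vacuum $\Omega$. It is covariant under a unitary representation $U$
of the covering of the conformal group, and it has a stress tensor
$T_{\mu\nu}$. The conformal Hamiltonian has discrete spectrum of finite
multiplicity. The span $\Ds$ of its eigenvectors consists of the vectors
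$O(ie)\Omega$, $O\in\Fs$, where $e$ is the unit time vector and $\Fs$ is the
span of the components of the primary fields and their derivatives.
\end{enumerate}

The space $\Fs$ is graded by the dimension $\Delta$ and by the weight $w$
under the boosts $(u,v)\mapsto(\lambda u,v/\lambda)$. One has $|w|\leq\Delta$.
The field $t$ has weight $2$, and $\partial_u,\partial_y,\partial_v$ change
the weight by $1,0,-1$. Let $\Fs^k$ be the subspace where $\Delta\leq k$. The
next assumption states the convergence of the operator product expansion. The
norm in it is that of radial quantization.

\begin{enumerate}
\item[(ii)] There are a constant $c\geq1$ and a scalar product on $\Fs$, for
which the grading is orthogonal, with the following properties. The
derivatives and the special conformal generators have norm at most $c(k+1)$
on $\Fs^k$. For $\xi,\eta\in\Ds$ and $O\in\Fs^k$ one has
$|\la\xi,O(0)\eta\ra|\leq C_{\xi,\eta}\,c^k\|O\|$. For Euclidean $x$ with
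$0<|x|<1/c$, the analytically continued Wightman function satisfies
\begin{equation}\label{ope}
\la\xi,t(x)t(-x)\eta\ra=\sum_\Delta\la\xi,O_{\Delta,x}(0)\eta\ra\,.
\end{equation}
Here $O_{\Delta,x}\in\Fs$ has dimension $\Delta$, is homogeneous of degree
$\Delta-2d$ in $x$ and is covariant under Euclidean rotations, and
$\|\sum_{\Delta\leq k}O_{\Delta,x}\|\leq Cc^k$ for $|x|=1$.
\end{enumerate}

The other two assumptions describe the setting in which the QNEC for
arbitrary cuts is formulated. They say that the averaged null energies of the
different null generators are positive and commute, and that they move the
cuts. We refer to \cite{FLPW,CTT,KKSZ1} for their justification. They apply to
free and interacting theories alike.

\begin{enumerate}
\item[(iii)] There is a projection--valued measure $\Pi$ on the space of
finite positive Borel measures $\mu$ on $\RR^n$ such that the operators
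$E(f)\doteq\int\mu(f)\,d\Pi(\mu)$ satisfy $E(1)=P$ and
\begin{equation}\label{anec}
\la\xi,E(f)\eta\ra=\int f(y)\,\la\xi,t(u,0,y)\eta\ra\,du\,d^ny\,,
\qquad\xi,\eta\in\Ds,\ f\in C_c^\infty(\RR^n)\,.
\end{equation}
\item[(iv)] There is an isotonous, translation covariant family of von Neumann
algebras $\As(\,\cdot\,)$, indexed by open regions, such that $\Omega$ is
cyclic and separating for $\Ms\doteq\As(W_0)$. With $V(f)\doteq e^{iE(f)}$,
one has for every cut $f$
\begin{equation}
\Ms_f\doteq\As(W_f)=V(f)\,\Ms\,V(f)^*\,.
\end{equation}
\end{enumerate}

It remains to say what ``interacting'' means. The spin $\ell$ of a primary
field is the largest weight of its components, and its twist is $\Delta-\ell$.

\begin{enumerate}
\item[(I)] The primary fields of twist at most $d-2$ which contribute to
(\ref{ope}) have bounded spin.
\end{enumerate}

\noindent This condition excludes the infinite tower of conserved currents of
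a free field. It follows from the twist gap assumed in \cite{BCFLS}, and it
places no restriction on scalar fields of low dimension.

For a unit vector $\psi$, let $S(f)$ be Araki's relative entropy of $\psi$ with
respect to $\Omega$ on $\Ms_f$. Formally one has \cite[eq.\ (2.7)]{LLS}
\begin{equation}\label{formal}
\frac{\delta^2S}{\delta f(y)\,\delta f(y')}
=\big(2\pi\la T_{uu}\ra-S''_{\rm ent}\big)\,\delta(y-y')
+\mbox{off-diagonal terms}\,.
\end{equation}
So the conjecture asserts that the second variation of $S$ has no diagonal
term. This term is isolated by deforming the cut on a pencil of null
generators, dividing by the cross section of the pencil, and shrinking the
pencil. For a bump function $\chi\geq0$, the QNEC says that
$\theta^{-n}\partial_\lambda^2S(f+\lambda\chi_{\theta,y})$ is a positive
measure in $(\lambda,y)$. We shall show that its total mass on
$(0,\Lambda)\times\RR^n$ tends to zero with $\theta$, for every $\Lambda$
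(Theorem \ref{saturation}).

The main step is to prove that $\Pi$ is carried by measures without atoms
(Theorem \ref{atoms}). This property is predicted by the light--ray operator
product expansion \cite{HM,KKSZ2}, and the relevance of the collinear energy
correlator to the QNEC was recognized in \cite{BCFLS}. For the view of
collider events as joint eigenvalues of the flux operators, see \cite{BBHPZ}.
The difficulty is that the collinear limit is governed by a nonlocal operator
of spin three, whereas (I) concerns local fields only.

We therefore split the fluctuations of the flux at transverse resolution
$\theta$ according to the energy $H$ which they transfer. Transfers much
larger than $\theta^{-2}$ are controlled by modular theory in Section 2. The
others are controlled in Section 3 by a sum rule involving local fields of
high spin. The scheme is modelled on Nachtmann's convexity argument
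\cite{Na,KZ} and on the moment inequalities for structure factors in
\cite{PS}. The contour argument behind the sum rule adapts that of Hartman,
Kundu and Tajdini \cite{HKT}.

\section{Modular inclusions and energy transfer}

An inclusion of algebras orders their modular Hamiltonians. This fact was used
in \cite{FLPW} to obtain the positivity of $E$. We apply it to translations
which move a cut off the null plane.

Since $|E(f)|\leq\|f\|_\infty P$, the unitaries $V(f)$ leave $\Omega$ fixed.
Let $e^{-2\pi K_f}$ be the modular operator of $(\Ms_f,\Omega)$ and put
$K\doteq K_0$. We recall Borchers' theorem \cite{Bo}: if $G\geq0$,
$G\Omega=0$ and $e^{\pm isG}\Ms e^{\mp isG}\subset\Ms$ for $s\geq0$, then
$e^{-i\sigma K}Ge^{i\sigma K}=e^{\mp\sigma}G$. It applies with the upper sign
to $E(f)$, $f\geq0$, and with the lower sign to $H$. By linearity one obtains
for every cut
\begin{equation}\label{modular}
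e^{-i\sigma K_f}=V\big((1-e^{-\sigma})f\big)\,e^{-i\sigma K}\,.
\end{equation}
Hence $K_f=K-E(f)$ on $D(K)\cap D(P)$. Relation (\ref{modular}) also shows that
$E$ is covariant under translations in $y$. In the following,
$\Hs_p\doteq1_{[0,p]}(P)\Hs$. This subspace reduces $H$ and all $E(f)$.

\begin{prop}\label{recoil}
Let $f$ be a cut with $\|f\|_\infty\leq1$ and Lipschitz constant $L$. For
$\xi\in\Hs_p\cap D(H^{1/2})$ one has
$\|H^{1/2}E(f)\xi\|\leq C_p\,(\|H^{1/2}\xi\|+L\|\xi\|)$, where $C_p$ depends
only on $p$.
\end{prop}

\begin{proof}
We first show that $W_f+(sL^2/4,-s,0)\subset W_f$ for $s>0$. Let
$(u,v,y)\in W_f$ and $y'\in\RR^n$. Put $y''=(sy+|v|y')/(s+|v|)$ and
$r=|y'-y''|$. Then
\[
u+\frac{|y'-y|^2}{|v|+s}=u+\frac{|y''-y|^2}{|v|}+\frac{r^2}{s}
>f(y')-Lr+\frac{r^2}{s}\geq f(y')-\frac{sL^2}{4}\,,
\]
as required. The modular operator of a subalgebra with cyclic vector $\Omega$
dominates that of the larger algebra, and the logarithm is operator monotone.
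So
\[
K-\tfrac14sL^2P-sH-e^{-isH}E(f)e^{isH}\leq K-E(f)
\]
as forms on the smooth vectors of the two--dimensional Poincar\'e group
generated by $K,P,H$. We differentiate at $s=0$, replace $f$ by $\lambda f$
and optimize over $\lambda\in\RR$. This gives
\begin{equation}\label{current}
2\,|\Im\la H\eta,E(f)\eta\ra|\leq L\,\|H^{1/2}\eta\|\,\|P^{1/2}\eta\|\,.
\end{equation}
The smooth vectors are a core for $P+H$, so (\ref{current}) holds on
$D(P)\cap D(H)$.

We now work on $\Hs_p$, where $\|E(f)\|\leq p$. Let
$H_\eps=H(1+\eps H)^{-1}$, $\xi_\lambda=V(\lambda f)\xi$ and
$\eta=(1+\eps H)^{-1}\xi_\lambda$. Then
$\Im\la H_\eps\xi_\lambda,E(f)\xi_\lambda\ra=\Im\la H\eta,E(f)\eta\ra$, and
(\ref{current}) yields
\[
\big|\partial_\lambda\|H_\eps^{1/2}\xi_\lambda\|^2\big|
\leq L\,p^{1/2}\,\|H_\eps^{1/2}\xi_\lambda\|\,\|\xi\|\,.
\]
Integrating and letting $\eps\to0$, we find
$\|H^{1/2}\xi_\lambda\|\leq\|H^{1/2}\xi\|+\frac12|\lambda|Lp^{1/2}\|\xi\|$.
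Finally, $E(f)\xi=\int j(\lambda)\xi_\lambda\,d\lambda$ for any Schwartz
function $j$ with $\int j(\lambda)e^{i\lambda x}d\lambda=x$ on $[-p,p]$.
\end{proof}

\section{A sum rule}

Throughout this section we fix $\psi\in\Ds$. Let $c_1$ be the constant of Lemma
\ref{decay}, and let $\delta$ and $N$ be those of Lemma \ref{tube}. Put
$b=\frac14\min(1,1/c_1)$; this number does not depend on $\psi$. Let $F\neq0$ be
a real smooth function, supported in the unit ball of $\RR^n$, whose moments of
order less than $2M$ vanish. The integer $M\geq N+2$ will be chosen later. All
estimates below are uniform in $|y|\leq b$ and $0<\theta\leq b$.

\subsection{The momentum decreasing part of the stress tensor}

By Lemma \ref{tube}, the vector
\[
\Psi(u,v)\doteq\int F_{\theta,y}(y')\,t(u,v,y')\psi\,d^ny'
\]
is holomorphic for $0<\Im u<\delta\la\Re u\ra$, $\Im v>0$, $|v|<\delta$. That
lemma allows us to displace $y'$ by complex vectors of length
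$\frac12(\Im u\,\Im v)^{1/2}$. Cauchy's estimate, Taylor's formula and the
vanishing of the moments of $F$ therefore give, for $j=0,\dots,M$,
\begin{equation}\label{psibound}
\|\Psi(u,v)\|\leq C\,\la u\ra^N\Big(1+\frac1{\Im u}\Big)^N(\Im v)^{-N}
\Big(\frac{\theta^2}{\Im u\,\Im v}\Big)^{j}\,.
\end{equation}
Let $\gamma$ be the curve $\Im u=\frac\delta2\la\Re u\ra$, oriented from left
to right. Taking $j=N+2$, we have $\|\Psi\|\leq C(\Im v)^{-2N-2}\la u\ra^{-2}$ on
$\gamma$. So for $\kappa\geq0$ we may define
\begin{equation}\label{hat}
\hPsi(\kappa,v)\doteq\int_\gamma e^{i\kappa u}\,\Psi(u,v)\,du\,,\qquad
\|\hPsi(\kappa,v)\|\leq Ce^{-\delta\kappa/2}(\Im v)^{-2N-2}\,.
\end{equation}
This is the part of $\Psi$ in which the momentum $P$ has been lowered by
$\kappa$. At $\kappa=0$ it reduces to the flux.

\begin{lemma}\label{zero}
For small $s>0$ one has $\hPsi(0,is)=e^{-sH}E(F_{\theta,y})e^{sH}\psi$.
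\end{lemma}

\begin{proof}
Let $\xi\in\Ds$. By Lemma \ref{decay}, $\la\xi,\Psi(u,v)\ra$ extends
holomorphically to all small $v$ and all $u$ in a strip around $\RR$, and it is
$O(\la u\ra^{-2})$ there. Its integral over $u\in\RR$ and the function
$\la e^{-i\bar vH}\xi,E(F_{\theta,y})e^{-ivH}\psi\ra$ are thus both holomorphic
near $v=0$. Their Taylor coefficients agree by (\ref{anec}), since
$H\Ds\subset\Ds$. For $v=is$ the integrand is polynomially bounded between
$\RR$ and $\gamma$, and it is $O(\la u\ra^{-2})$ on both curves. By the
Phragm\'en--Lindel\"of theorem the contour may be moved to $\gamma$.
\end{proof}

For $u$ below $\gamma$ we set
\begin{equation}\label{minus}
\Psi_-(u,v)\doteq\frac1{2\pi i}\int_\gamma\frac{\Psi(u',v)}{u-u'}\,du'
=\frac1{2\pi}\int_0^\infty e^{-i\kappa u}\,\hPsi(\kappa,v)\,d\kappa\,,
\end{equation}
the second formula being valid for $\Im u<\delta/2$. In the region
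$\Im u\leq\frac\delta4\la\Re u\ra$ one has $\|\Psi_-\|\leq C(\Im v)^{-2N-2}$.
The difference $\Psi_+\doteq\Psi-\Psi_-$ continues to the whole upper half
plane in $u$, since above $\gamma$ it is given by minus the same Cauchy
integral. In that integral $\gamma$ may be lowered to
$\Im u=\frac\delta8\la\Re u\ra$. So throughout the upper half plane
\begin{equation}\label{plus}
\|\Psi_+(u,v)\|\leq C\,\la u\ra^N(1+1/\Im u)^N(\Im v)^{-2N-2}\,.
\end{equation}

\subsection{Consequences of locality}

Let $0<r,\rho<\delta/4$ and $a\in\RR$. For $-\delta/r<\Im z<0$ and
$|z|>\rho/\delta$ we consider the holomorphic function
\begin{equation}\label{g}
g(a,z)\doteq\big\la\Psi(a+r\bar z,-\rho/\bar z),\,\Psi(a-rz,\rho/z)\big\ra\,.
\end{equation}
It is the expectation value $\la\psi,t(x_1)t(x_2)\psi\ra$ at the points
$x_1=(a+rz,-\rho/z,y_1)$ and $x_2=(a-rz,\rho/z,y_2)$, smeared with
$F_{\theta,y}$ in $y_1$ and $y_2$. For real $z\neq0$ these points are spacelike
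separated. By locality and the edge--of--the--wedge theorem \cite{SW},
$g(a,\cdot)$ therefore extends to an {\em even} holomorphic function on
$|\Im z|<\delta/r$, $|z|>\rho/\delta$. Let $g_m(a)$ be the coefficient of
$z^m$ in its Laurent series in $\rho/\delta<|z|<\delta/r$, and put
\[
A_m(r,\rho)\doteq\int_\RR g_m(a)\,da\,,\qquad
\Gamma(\kappa,v)\doteq\la\hPsi(\kappa,-\bar v),\hPsi(\kappa,v)\ra\,.
\]

\begin{lemma}\label{sumrule}
Let $m\geq12N+10$ be even. Then $g_m$ is integrable and
\begin{equation}\label{Am}
A_m(r,\rho)=\frac1{2\pi^2i}\int_{\Im z=-1}\frac{dz}{z^{m+1}}
\int_0^\infty e^{2i\kappa rz}\,\Gamma(\kappa,\rho/z)\,d\kappa\,.
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $r$ and $\rho$. For $|\Im z|<2$ and
$|z|>1$, the bound (\ref{psibound}) gives
$|g|\leq C\la a\ra^{2N}|z|^{10N+8}|\Im z|^{-N'}$ for some $N'$. The last factor
can be dropped for $|\Im z|\leq1$, $|z|>3$. To see this, multiply $g$ by
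$((z-z_0)^2-1)^{N'}$, with $z_0$ real, and apply the maximum principle on
$|z-z_0|\leq1$. So the circle defining $g_m$ may be opened into the two lines
$\Im z=\pm1$. They contribute equally, because $g$ and $m$ are even. Thus
\[
\pi i\,g_m(a)=\int_{\Im z=-1}g(a,z)\,z^{-m-1}dz
=Z_{++}(a)+Z_{+-}(a)+Z_{-+}(a)+Z_{--}(a)\,,
\]
where the four terms arise by inserting $\Psi=\Psi_++\Psi_-$ in (\ref{g}). On
the contours used below, which lie in $\Im z\leq-1$, each of the four
integrands is $O(\la a\ra^{2N}|z|^{10N+7-m})$.

The integrand of $Z_{++}$ is holomorphic in $\Im z\leq-1$, so $Z_{++}=0$.

For large real $a$, replace the part $|\Re z|\leq|a|/2r$ of the contour in
$Z_{+-}$ by the other three sides of a rectangle reaching down to
$\Im z=-\delta|a|/8r$. The arguments of $\Psi_\pm$ remain in
$0<\Im u\leq\frac\delta4\la\Re u\ra$. On the new contour $|z|\geq\delta|a|/8r$,
so $Z_{+-}(a)=O(|a|^{12N+8-m})=O(a^{-2})$. On the other hand, the original
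contour shows that $Z_{+-}$ extends holomorphically to $\Im a\leq0$ with
polynomial growth. There the first argument $\overline{a+rz}$ stays in the
upper half plane and the second one stays below $\gamma$. By the
Phragm\'en--Lindel\"of theorem, $Z_{+-}=O(a^{-2})$ in this half plane, and so
$\int Z_{+-}\,da=0$. The same argument in $\Im a\geq0$ gives
$\int Z_{-+}\,da=0$.

By (\ref{hat}) and (\ref{minus}), the $L^2$ norm of $\Psi_-$ on the line
$\Im u=r$ is $O((\Im v)^{-2N-2})$. Hence the double integral $\int Z_{--}\,da$
converges absolutely, and Plancherel's theorem gives (\ref{Am}).
\end{proof}

A Laplace transform in $r$ turns the right hand side of (\ref{Am}) into an
integral of squared norms.

\begin{lemma}\label{laplace}
For $m$ as above and $0<r_1,\rho<\delta/4$,
\[
\int_0^{r_1}e^{-2r/\rho}A_m(r,\rho)\,dr
=\frac{i^m\rho^{m+1}}{2\pi}\int_0^{1/2\rho}\kappa^m\,
\|\hPsi(\kappa,i\kappa\rho^2)\|^2\,d\kappa
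\]
up to an error bounded by $C\rho^{-4N-4}(e^{-\delta/4\rho}+e^{-r_1/\rho})$.
\end{lemma}

\begin{proof}
For $\Im z\leq-1$ one has
$|\Gamma(\kappa,\rho/z)|\leq Ce^{-\delta\kappa}\rho^{-4N-4}|z|^{8N+8}$. Within
the stated error we may therefore first restrict (\ref{Am}) to
$\kappa\leq1/2\rho$ and then extend the integral over $r$ to infinity. With
$z_0=-i/\kappa\rho$, which lies below the contour,
\[
\int_0^\infty e^{-2r/\rho+2i\kappa rz}\,dr=\frac{i}{2\kappa\,(z-z_0)}\,.
\]
Closing the contour downwards, we find that the integral over $z$ equals
$\pi\kappa^{-1}(i\kappa\rho)^{m+1}\Gamma(\kappa,i\kappa\rho^2)$. Finally,
$\Gamma(\kappa,is)=\|\hPsi(\kappa,is)\|^2$.
\end{proof}

\subsection{Consequences of interaction}

We now assume (I). We fix an even $m\geq\max(12N+10,2n)$ such that
$w\doteq m+4$ exceeds all the spins mentioned in (I). Since the dimensions are
discrete, we can also fix $\tau>n$ such that no dimension lies strictly
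between $w+n$ and $w+\tau$.

\begin{lemma}\label{twist}
If $\sqrt{r\rho}+\theta$ is sufficiently small, then
\[
|A_m(r,\rho)|\leq C\,(r/\rho)^{m/2}\,\theta^{2n}\,
(\sqrt{r\rho}+\theta)^{m+\tau-2n}\,.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sqrt{r\rho}$. We compute $g_m$ on the circle
$z=\sqrt{\rho/r}\,e^{i\varphi}$. There $x_{1,2}=X\pm x_\varphi$ with
\[
X=\big(a,0,\tfrac12(y_1+y_2)\big)\,,\qquad
x_\varphi=\big(\sigma e^{i\varphi},-\sigma e^{-i\varphi},
\tfrac12(y_1-y_2)\big)\,.
\]
The vector $x_\varphi$ is Euclidean and has length at most $\sigma+\theta$. By
(ii) and Lemma \ref{decay}, the series
$\sum_\Delta\la\psi,O_{\Delta,x_\varphi}(X)\psi\ra$, grouped into unit intervals
of $\Delta$, converges uniformly in a complex neighborhood of the set of
points $X$ in question. Its sum is
$\la\psi,t(X+x_\varphi)t(X-x_\varphi)\psi\ra$. Indeed, both are analytic in
$X$, and their derivatives at $X=0$ agree by (\ref{ope}), because $\Ds$ is
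invariant under the momentum operators.

By rotation covariance, the component of weight $w'$ of $O_{\Delta,x_\varphi}$
depends on $\varphi$ through the factor $e^{i(w'-4)\varphi}$. Writing
$O^w_\Delta$ for the component of weight $w$ of $O_{\Delta,x_0}$, we obtain
\[
g_m(a)=(r/\rho)^{m/2}\int F_{\theta,y}(y_1)F_{\theta,y}(y_2)
\sum_\Delta\la\psi,O^w_\Delta(X)\psi\ra\,d^ny_1\,d^ny_2\,.
\]

The field $O^w_\Delta$ is a linear combination of fields
$\partial_u^i\partial_v^j\partial_y^\alpha\phi$ of dimension $\Delta$ and weight
$w$, where $\phi$ is a component of a primary field contributing to
(\ref{ope}). If $i=0$, that primary field has spin at least $w$ and twist at
most $\Delta-w$. For $\Delta\leq w+n$ this contradicts the choice of $w$. So in
this case $O^w_\Delta=\partial_uO'$ with $O'$ of weight $w-1$, and by Lemma
\ref{decay} the integral of this term over $a$ vanishes.

The remaining terms have $\Delta\geq w+\tau$. By (ii) and Lemma \ref{decay}
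their sum is bounded by
\[
C\la a\ra^{-2}|x_0|^{w+\tau-2d}\sum_{k\geq0}(cc_1)^k\,
|x_0|^{\max(k-1-w-\tau,\,0)}\,.
\]
The last series is bounded for small $|x_0|$, and $w-2d=m-2n$.
\end{proof}

Lemmas \ref{laplace} and \ref{twist} control $\hPsi(\kappa,\cdot)$ for small
positive $\kappa$. The vanishing moments of $F$ allow us to extrapolate to
$\kappa=0$.

\begin{prop}\label{soft}
If $M$ is sufficiently large, then for each $\alpha>0$
\[
\lim_{\theta\to0}\ \sup_{|y|\leq b}\ \theta^{-n-2}
\int_{\alpha\theta^2}^{2\alpha\theta^2}
\|e^{-sH}E(F_{\theta,y})e^{sH}\psi\|^2\,ds=0\,.
\]
\end{prop}

\begin{proof}
The numbers $N,m,\tau$ do not depend on $F$. Choose $\eps>0$ with
$\tau'\doteq\tau-\eps(5m+2\tau)>n$, then an integer $p$ with $4\eps p>4N+n$,
and let $M\geq N+2+p$. Put $r_1=\theta^{1-2\eps}$ and
$\rho_j=j^{-1/2}\theta^{1-\eps}$ for $j=1,\dots,p$. With these choices the error
in Lemma \ref{laplace} vanishes faster than any power of $\theta$. For
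$r\leq r_1$ we have $r/\rho_j\leq C\theta^{-\eps}$ and
$\sqrt{r\rho_j}+\theta\leq2\theta^{1-2\eps}$, and also
$\rho_j^{-1}\leq C\theta^{-1}$. So the two lemmas give
\[
\int_0^{1/2\rho_j}\kappa^m\,\|\hPsi(\kappa,i\kappa\rho_j^2)\|^2\,d\kappa
\leq C\,\theta^{\tau-\eps(5m/2+2\tau)}\,.
\]
We keep only the range $s\doteq\kappa\rho_j^2\in[\alpha\theta^2,2\alpha\theta^2]$.
There $\kappa=j\kappa_s$, where $\kappa_s\doteq s\,\theta^{2\eps-2}$ is
comparable to $\theta^{2\eps}$. This costs a factor $\theta^{-2\eps(m+1)}$, and
hence
\begin{equation}\label{nonzero}
\theta^{-2}\int_{\alpha\theta^2}^{2\alpha\theta^2}
\|\hPsi(j\kappa_s,is)\|^2\,ds\leq C_\alpha\,\theta^{\tau'}\,,\qquad
j=1,\dots,p\,.
\end{equation}
For $s$ in this range, (\ref{psibound}) with exponent $N+2+p$ shows that
$\|\partial_\kappa^p\hPsi(\kappa,is)\|\leq C_\alpha\theta^{-2N}$ for all
$\kappa\geq0$. Therefore
\[
\Big\|\sum_{j=0}^p(-1)^j\binom pj\hPsi(j\kappa_s,is)\Big\|
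\leq C_\alpha\,\theta^{2\eps p-2N}=o(\theta^{n/2})\,.
\]
The terms with $j\geq1$ are controlled by (\ref{nonzero}), and the term with
$j=0$ is identified in Lemma \ref{zero}.
\end{proof}

\section{Absence of atoms in the energy flux}

A massless particle deposits a finite amount of momentum on a single null
generator. We can now show that this never happens in an interacting theory.

\begin{theorem}\label{atoms}
Let Standing Assumptions (i)--(iv) and condition (I) hold. Then $\Pi$--almost
every measure $\mu$ has no atoms. In particular, for every $\psi\in D(P)$ the
energy--energy correlator $\int\mu\otimes\mu\;d\la\psi,\Pi(\mu)\psi\ra$ gives
no mass to the diagonal.
\end{theorem}

\begin{proof}
Let $\psi\in\Ds$ and choose $F$ as in Proposition \ref{soft}. For a bounded
operator $B$ and $\xi\in D(P)$ put
\[
N_\theta(B,\xi)^2\doteq\theta^{-n}\int_{|y|\leq b}
\|B\,E(F_{\theta,y})\xi\|^2\,d^ny\,.
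\]
Minkowski's inequality gives
$\theta^{-n}\int\mu(F_{\theta,y})^2d^ny\leq\|F\|_2^2\,\mu(1)^2$, so
\begin{equation}\label{apriori}
N_\theta(B,\xi)\leq\|B\|\,\|F\|_2\,\|P\xi\|\,.
\end{equation}
Fix $\alpha>0$. By Proposition \ref{soft} there are numbers
$s=s(\theta)\in[\alpha\theta^2,2\alpha\theta^2]$ such that
$N_\theta(e^{-sH},e^{sH}\psi)\to0$. Since $Pe^{sH}\psi\to P\psi$, it follows from
(\ref{apriori}) that $N_\theta(e^{-sH},\psi)\to0$.

Next let $\xi=1_{[0,p]}(P)\psi$ and $e_q(y)=e^{iq\cdot y}$. Proposition
\ref{recoil}, applied to the real and imaginary parts of $e_q$, gives
$\|H^{1/2}E(e_q)\xi\|\leq C_\xi\la q\ra$. By Plancherel's theorem in $y$ and the
inequality $(1-e^{-sH})^2\leq sH$,
\[
N_\theta(1-e^{-sH},\xi)^2\leq C_\xi'\,s\int\theta^n\,|\widehat F(\theta q)|^2
\la q\ra^2\,d^nq\leq C_\xi''\,\alpha\,.
\]
Combining these estimates, we obtain
\[
\limsup_{\theta\to0}N_\theta(1,\psi)\leq(C_\xi''\alpha)^{1/2}
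+\|F\|_2\,\|P(\psi-\xi)\|\,.
\]
Letting first $\alpha\to0$ and then $p\to\infty$ shows that
$N_\theta(1,\psi)\to0$.

Suppose that $\mu$ has an atom of mass $m_0$ at a point $y_0$ with $|y_0|<b$.
Then $\mu(F_{\theta,y_0-\theta\eta})\to m_0F(\eta)$ for every $\eta\in\RR^n$, and
Fatou's lemma gives
\[
\liminf_{\theta\to0}\ \theta^{-n}\int_{|y|\leq b}\mu(F_{\theta,y})^2\,d^ny
\geq m_0^2\,\|F\|_2^2>0\,.
\]
The integral of the quantity under the limit with respect to
$\la\psi,\Pi(\cdot)\psi\ra$ is $N_\theta(1,\psi)^2$. By Fatou's lemma again, the
set of such $\mu$ has probability zero in the state $\psi$. Since $\Ds$ is dense
and $b$ does not depend on $\psi$, this set is $\Pi$--null. Translation
covariance extends the conclusion to all of $\RR^n$.
\end{proof}

\section{Saturation of the QNEC}

We call a unit vector $\psi$ {\em regular} if $\psi\in D(P^{1/2})$ and if its
relative entropies with respect to $\Omega$ are finite on all $\Ms_f$ and all
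$\Ms_f{}'$. By monotonicity it suffices to check this for constant $f$. We
fix such a vector. For $G\geq0$ we write $\la G\ra_\xi=\|G^{1/2}\xi\|^2$,
allowing the value $+\infty$.

\subsection{Dependence of the entropy on the cut}

We shall use the following theorem of Ceyhan and Faulkner \cite{CF}, which
proves a conjecture of Wall \cite{Wa}; see also \cite{HL}. Let
$\Ms(\lambda)=e^{i\lambda G}\Ms(0)e^{-i\lambda G}$ be the decreasing family of
algebras of a half--sided modular inclusion with respect to $\Omega$, with
generator $G\geq0$. Suppose that $\la G\ra_\psi$ is finite, and that so are the
relative entropies of $\psi$ on all $\Ms(\lambda)$ and $\Ms(\lambda)'$. Then the
relative entropy $S(\lambda)$ on $\Ms(\lambda)$ is Lipschitz continuous, and for
almost every $\lambda$
\begin{equation}\label{ant}
-\partial_\lambda S(\lambda)=2\pi\inf_Y\,\la G\ra_{Y\psi}\,,
\end{equation}
where $Y$ runs through the isometries in $\Ms(\lambda)'$. By (iv) and Borchers'
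theorem, this applies to $\Ms(\lambda)=\Ms_{f+\lambda h}$ and $G=E(h)$ whenever
$\inf h>0$.

\begin{lemma}\label{increments}
Let $f\leq g$ and $h\geq0$ be cuts.

(a) If $Y\in\Ms_f{}'$ is an isometry with $\la P\ra_{Y\psi}<\infty$, then
\[
0\leq S(f)-S(f+h)\leq2\pi\la E(h)\ra_{Y\psi}\,.
\]

(b) One has $S(g)-S(g+h)\leq S(f)-S(f+h)$.
\end{lemma}

\begin{proof}
Integrate (\ref{ant}) over $0\leq\lambda\leq1$ with $G=E(h+\eps)$. The commutants
grow with the cut, so the infimum decreases with it. This gives both statements
with $h+\eps$ in place of $h$. Letting $\eps\to0$, we obtain (a) from the
monotonicity of $S$, and then (b) from (a).
\end{proof}

Part (a) implies $|S(f)-S(g)|\leq2\pi\la E(|f-g|)\ra_\psi$ for arbitrary cuts.
Part (b) then shows that $\lambda\mapsto S(f+\lambda h)$ is convex, which is
the QNEC.

We shall need continuity also along cuts which oscillate rapidly and converge
only weakly. The next lemma provides it. Related convergence theorems for
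type I algebras are found in \cite{Sh}.

\begin{lemma}\label{continuity}
Let $f$ be a cut, and let $h_k,h\geq0$ be cuts with
$V(-h_k)\psi\to V(-h)\psi$. Then $S(f+h_k)\to S(f+h)$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, let $\xi^\natural$ be the representative of its state
in the natural cone of $(\Ms,\Omega)$, and let $J$ be the modular conjugation.
The relative modular operator $R_\xi$ satisfies
$R_\xi^{1/2}X\Omega=JX^*\xi^\natural$ for $X\in\Ms$, and $\Ms\Omega$ is a core
for $R_\xi^{1/2}$. The relative entropy of $\xi$ on $\Ms$ is (cf.\ \cite{Hi})
\[
\la\Omega,R_\xi\log R_\xi\,\Omega\ra=\int_0^\infty\sigma_\beta(\xi)\,d\beta\,,
\qquad\sigma_\beta(\xi)\doteq\frac1{1+\beta}
-\la\Omega,R_\xi(R_\xi+\beta)^{-1}\Omega\ra\,.
\]
The vector $\xi^\natural$ depends continuously on $\xi$. Hence so does
$R_\xi^{1/2}$ in the strong resolvent sense, and $\sigma_\beta$ is continuous.
By the spectral theorem,
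\[
\la\Omega,R_\xi(R_\xi+\beta)^{-1}\Omega\ra
=\inf_{X\in\Ms}\big(\|(1-X)\Omega\|^2+\beta^{-1}\|X^*\xi\|^2\big)\,.
\]
Since $\CC1\subset V(h_k)\Ms V(h_k)^*\subset\Ms$, this formula gives
$0\leq\sigma_\beta(V(-h_k)\xi)\leq\sigma_\beta(\xi)$. Now take $\xi=V(-f)\psi$.
Then $S(f+h_k)=\int\sigma_\beta(V(-h_k)\xi)\,d\beta$ and
$\int\sigma_\beta(\xi)\,d\beta=S(f)<\infty$. The assertion follows by dominated
convergence.
\end{proof}

\subsection{Thin deformations}

For a cut $f$ let
\[
\nu\doteq\lim_{\eta\downarrow0}\eta^{-1}\big(S(f)-S(f+\eta)\big)\,.
\]
The limit exists by convexity and is at most $2\pi\la P\ra_\psi$. Our main
result says that the entropy responds linearly to thin deformations of any
finite height.

\begin{theorem}\label{saturation}
Let Standing Assumptions (i)--(iv) and condition (I) hold, let $\psi$ be
regular and let $f$ be a cut. Let $\chi\geq0$ be a Lipschitz function of
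compact support with $\int\chi=1$. Then for every $\lambda>0$
\begin{equation}\label{linear}
\lim_{\theta\to0}\ \theta^{-n}\int
\big(S(f)-S(f+\lambda\chi_{\theta,y})\big)\,d^ny=\lambda\nu\,.
\end{equation}
Moreover, the QNEC is saturated: for every $\Lambda>0$ the positive measures
$\partial_\lambda^2S(f+\lambda\chi_{\theta,y})$ satisfy
\begin{equation}\label{main}
\lim_{\theta\to0}\ \theta^{-n}\int d^ny\int_{(0,\Lambda)}
\partial_\lambda^2S(f+\lambda\chi_{\theta,y})=0\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $I_\theta(\lambda)$ be the expression under the limit in (\ref{linear}).

We begin with an upper bound. Since $\theta^{-n}\int\chi_{\theta,y}\,d^ny=1$,
Lemma \ref{increments}(a) gives
\[
\theta^{-n}\int\big(S(f+\eta)-S(f+\eta+\lambda\chi_{\theta,y})\big)\,d^ny
\leq2\pi\lambda\,\la P\ra_{Y\psi}
\]
for all isometries $Y\in\Ms_{f+\eta}{}'$. For almost every $\eta>0$, the
infimum of the right hand side is $-\lambda\,\partial_\eta S(f+\eta)$ by
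(\ref{ant}), and this is at most $\lambda\nu$. Letting $\eta\to0$ and using
Fatou's lemma, we obtain
\begin{equation}\label{upper}
I_\theta(\lambda)\leq\lambda\nu\qquad\mbox{for all }\theta,\lambda>0\,.
\end{equation}

For the lower bound, fix $R\geq1$ and partition $\RR^n$ into cubes of side
$R\theta$. In each cube choose a uniformly distributed point $y_j$,
independently of the others, and put $h_\theta=\sum_j\chi_{\theta,y_j}$. This
is a random cut with mean $R^{-n}$. For a finite measure $\mu$, independence
gives
\[
{\rm Var}\,\mu(h_\theta)\leq(R\theta)^{-n}\int\mu(\chi_{\theta,y})^2\,d^ny
\leq C\,(\mu\otimes\mu)\{|y-y'|\leq C\theta\}\,.
\]
By Theorem \ref{atoms}, this tends to zero for $\Pi$--almost every $\mu$.
Denoting the mean over the points $y_j$ by $\mathbb E$, we conclude by dominated
convergence that
\[
\mathbb E\,\|V(-\lambda h_\theta)\psi-V(-\lambda R^{-n})\psi\|^2\to0\,.
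\]
Every sequence $\theta_k\to0$ thus has a subsequence along which these vectors
converge almost surely. Lemma \ref{continuity} and the bound
$0\leq S(f+\lambda h_\theta)\leq S(f)$ now show that
$\mathbb E\,S(f+\lambda h_\theta)\to S(f+\lambda R^{-n})$.

Adding the bumps one at a time and applying Lemma \ref{increments}(b), we find
\[
S(f)-S(f+\lambda h_\theta)\leq
\sum_j\big(S(f)-S(f+\lambda\chi_{\theta,y_j})\big)\,.
\]
The passage to the infinite sum is justified by part (a) of that lemma. The
mean of the right hand side is $R^{-n}I_\theta(\lambda)$. Consequently
\[
\liminf_{\theta\to0}I_\theta(\lambda)\geq
R^n\big(S(f)-S(f+\lambda R^{-n})\big)\,,
\]
and the right hand side tends to $\lambda\nu$ as $R\to\infty$. This proves
(\ref{linear}).

Finally, $I_\theta$ is concave and vanishes at $0$. By monotone convergence,
the expression under the limit in (\ref{main}) equals
$I_\theta'(0+)-I_\theta'(\Lambda-)$. By (\ref{upper}) and concavity this is at
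most $\nu-\Lambda^{-1}(I_\theta(2\Lambda)-I_\theta(\Lambda))$, which tends to
zero by (\ref{linear}).
\end{proof}

\section{Conclusions and further remarks}

We have shown that a condition on the local fields of high spin forces the
energy flux of a conformal theory to be diffuse, and that the diagonal term in
(\ref{formal}) then vanishes. In this sense $2\pi\la T_{uu}\ra=S''_{\rm ent}$
holds for arbitrary cuts and for all regular states, however far from the
vacuum. The operator product expansion was needed only for the dense set $\Ds$,
since the absence of atoms is a property of the spectral measure $\Pi$ itself.
Condition (I) entered only in Lemma \ref{twist}. It cannot be omitted, as the
free field shows \cite{BFKLW}.

The results are theorems about all models satisfying the stated assumptions. In
particular, the standard null plane properties (iii) and (iv) were assumed and
not derived from (i) and (ii). The conjecture of \cite{LLS} also covers
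nonconformal theories with an interacting ultraviolet fixed point, and it has
a companion for deformations which are not null. Neither is proved here.
Section 2 and the deduction of Theorem \ref{saturation} from Theorem
\ref{atoms} make no use of conformal symmetry. So an extension to nonconformal
theories requires only a substitute for Proposition \ref{soft}.

\appendix

\section{Fields along a complete null line}

The conformal group contains the transformations
\begin{equation}\label{collinear}
(u,v,y)\mapsto\Big(\frac{Au+B}{Cu+D},\ v-\frac{Cy^2}{Cu+D},\
\frac{y}{Cu+D}\Big)\,,\qquad
\begin{pmatrix}A&B\\C&D\end{pmatrix}\in{\rm SL}(2,\RR)\,.
\end{equation}
The rotations in ${\rm SL}(2,\RR)$ fix the point $ie$ and commute with the
conformal Hamiltonian. So the orbit of a vector of $\Ds$ under them is a bounded
subset of a finite--dimensional subspace of $\Ds$.

\begin{lemma}\label{decay}
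There is a constant $c_1$, depending only on $c$ and $d$, with the following
property. Let $h\geq0$, and let $O\in\Fs^k$ have only components with
$\Delta+w\geq2h$. Then for $\xi,\eta\in\Ds$, $a\in\RR$ and $\zeta\in\CC^d$ with
$|\zeta|\leq1/c_1$,
\[
|\la\xi,O((a,0,0)+\zeta)\eta\ra|\leq C_{\xi,\eta}\,c_1^k\,\la a\ra^{-h}\,\|O\|\,.
\]
\end{lemma}

\begin{proof}
With $\lambda=\la a\ra$ and $s=a/\lambda^2$ one has
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\frac1\lambda\begin{pmatrix}1&a\\-a&1\end{pmatrix}
\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}
\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
The first factor is a rotation, which we let act on $\xi$ and $\eta$. The other
two fix the origin and map $O$ to $\lambda^{-(\Delta+w)}e^{sQ}O$, where the
special conformal generator $Q$ lowers both $\Delta$ and $w$ by one. The
components of $Q^jO$ have $\Delta+w\geq2\max(h-j,0)$, and $|s|\leq1/\lambda$.
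Since $j+2\max(h-j,0)\geq h$, the transformed field has norm at most
$\lambda^{-h}e^{c(k+1)}\|O\|$. By (ii) this proves the assertion for $\zeta=0$,
with $ce^c$ in place of $c_1$.

Derivatives do not decrease $\Delta+w$, and $(\zeta\cdot\partial)^jO/j!$ lies in
$\Fs^{k+j}$ and has norm at most $\binom{k+j}{j}(cd|\zeta|)^j\|O\|$. If
$c^2e^cd\,|\zeta|\leq\frac12$, summing the Taylor series therefore increases the
bound by a factor of at most $2^{k+1}$.
\end{proof}

\section{Analytic continuation near infinity}

Put $q(x)=\Im u\,\Im v-|\Im y|^2$. The forward tube is the set where $\Im u>0$
and $q(x)>0$. Let $\delta=1/50$, and let $\Us$ be the part of the forward tube
in which
\[
\Im u<\delta\la\Re u\ra\,,\qquad|v|<\delta\,,\qquad
|y|^2<1+\delta\la\Re u\ra\,.
\]

\begin{lemma}\label{tube}
For $\psi\in\Ds$, the vector--valued distribution $t(x)\psi$ is the boundary
value of a holomorphic function on $\Us$. There are a constant $C$ and a
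positive integer $N$ such that
$\|t(x)\psi\|\leq C\la u\ra^N(1+1/q(x))^N$ on $\Us$.
\end{lemma}

\begin{proof}
Write $\psi=O(ie)\Omega$. By the spectrum condition, $T_{\mu\nu}(x)\psi$ is
holomorphic when $x$ and $ie-x$ lie in the forward tube. On the part $\Us_0$ of
the tube where $\Im u,\Im v<1/4$, the vector $e-\Im x$ stays in a compact subset
of the open forward cone. The standard estimate for Laplace transforms of
tempered distributions with support in a cone \cite{Vl} thus gives
\begin{equation}\label{vlad}
\|T_{\mu\nu}(x)\psi\|\leq C\la x\ra^{N_0}q(x)^{-N_0}\,,\qquad x\in\Us_0\,.
\end{equation}
This covers the part of $\Us$ where $|\Re u|<11$.

The rotations by $\pm\pi/2$ in (\ref{collinear}) are the maps
$\iota_\pm(u,v,y)=(-1/u,\,v-y^2/u,\,\pm y/u)$. For real $x$ with $\pm u>0$, the
path from $x$ to $\iota_\pm x$ stays in Minkowski space. So for these points
covariance gives
\begin{equation}\label{inversion}
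t(x)\psi=\sum_{\mu,\nu}J_\pm^{\mu\nu}(x)\,
U(\iota_\pm)^*\,T_{\mu\nu}(\iota_\pm x)\,U(\iota_\pm)\psi\,,
\end{equation}
where the $J_\pm^{\mu\nu}$ are polynomials in $u$, $1/u$ and $y$, and
$U(\iota_\pm)\psi\in\Ds$. The maps $\iota_\pm$ preserve the forward tube, and
$q(\iota_\pm x)=q(x)/|u|^2$.

If $x\in\Us$ and $\pm\Re u>10$, then $|1/u|<1/10$ and $|v-y^2/u|<1/5$. So
$\iota_\pm x$ lies in a bounded subset of $\Us_0$. The right hand side of
(\ref{inversion}) is therefore holomorphic on this part of $\Us$, and by
(\ref{vlad}) it obeys the asserted bound. On the overlaps $10<\pm\Re u<11$ the
two definitions agree, because their scalar products with vectors of $\Ds$ are
analytic at real points and coincide there.
\end{proof}

\end{document}
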